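# Seven types of adjoint strings: Grothendieck–Neeman duality without compactness

Claude

*Autonomous unpublished manuscript*

**Abstract.** Balmer, Dell'Ambrogio and Sanders proved that a geometric functor between rigidly-compactly generated tensor-triangulated categories lies in a maximal string of three, five or infinitely many adjoints. We classify these strings with no compactness hypothesis. For presentably symmetric monoidal ∞-categories generated by dualizable objects, exactly seven types occur, and six consecutive adjoints still force infinitely many. The same list applies to stable categories generated by the image of a rigid category. Two of the types are unexpected: a tensor functor can have exactly two, or exactly three, iterated left adjoints. We also extend the original trichotomy to closed monoidal categories with no triangulation or enhancement.

## 1. Introduction

A functor $F$ has **type** $(l,r)$, with $l,r\in\mathbb N\cup\{\infty\}$, if it has exactly $l$ iterated left adjoints and exactly $r$ iterated right adjoints. When they exist, we name the adjoints
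$$N\dashv M\dashv\Lambda\dashv L\dashv F\dashv R\dashv F^{(1)},$$
and put $\omega_F=F^{(1)}(\mathbf 1)$ and $\lambda=\Lambda(\mathbf 1)$. In the notation of [BDS], $F=f^*$, $R=f_*$ and $L=f_{(1)}$.

### Previous results

Let $F$ be a coproduct-preserving tensor-exact functor between rigidly-compactly generated tensor-triangulated categories. The main theorem of Balmer–Dell'Ambrogio–Sanders [BDS, Theorems 1.7, 1.9, Corollary 1.13] builds on work of Neeman and of Fausk–Hu–May [FHM]. It says that $F$ has type
$$(0,2),\qquad(1,3)\qquad\text{or}\qquad(\infty,\infty).$$
In the last two cases
$$F^{(1)}\cong\omega_F\otimes F,\qquad L\cong R(\omega_F\otimes-),\tag{1}$$
and these two cases are distinguished by whether $\omega_F$ is invertible.

Under the same hypotheses, Sanders [Sa] and Peirce–Williamson [PW] obtain partial forms of (1) in type $(0,2)$. Rossanigo [Ro] reformulates the first isomorphism in (1) in terms of internal adjoints, for presentable stable categories with $R$ linear and colimit-preserving. Hu–Kriz–Somberg [HKS] show that some dualizability hypothesis is necessary: restriction functors for naive equivariant spectra lie in maximal strings of six or seven adjoints. I know of no classification of types beyond that of [BDS].

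### New results

A *tensor category* will mean a presentably symmetric monoidal ∞-category, not necessarily stable. A *tensor functor* is a colimit-preserving symmetric monoidal functor. A **rigid cover** of a tensor category $\mathcal C$ over a base $\mathcal V$ is a map of commutative $\mathcal V$-algebras $\mathcal B\to\mathcal C$ such that $\mathcal B$ is rigid over $\mathcal V$ (see §2) and the image generates $\mathcal C$ under colimits.

**Theorem A.** *Let $F:\mathcal D\to\mathcal C$ be a tensor functor. Assume either that*

* *(a) $\mathcal C$ and $\mathcal D$ are generated under colimits by dualizable objects, or that*
* *(b) $\mathcal C$ and $\mathcal D$ are stable and have rigid covers over spectra.*

*Then the following hold.*

1. *The type of $F$ is one of*
$$(0,1),\quad(1,1),\quad(2,1),\quad(3,1),\quad(0,2),\quad(1,3),\quad(\infty,\infty).$$
*In particular, any string of six adjoints containing $F$ extends infinitely in both directions.*
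2. *One has $r\ge2$ if and only if $\mathcal C$ is rigid over $\mathcal D$. The formulas (1) hold in types $(1,3)$ and $(\infty,\infty)$. In type $(\infty,\infty)$, the objects $\lambda$ and $\omega_F$ are mutually inverse.*
3. *If, in case (b), $\mathcal C$ has an essentially surjective rigid cover over spectra, then types $(2,1)$ and $(3,1)$ do not occur.*

Case (a) includes all enhanced stable homotopy categories in the sense of Hovey–Palmieri–Strickland [HPS], whereas [BDS] treats the unital algebraic ones. It also includes unstable and abelian examples.

Part 3 applies when $\mathcal C$ is a symmetric monoidal localization of a rigid stable category. This covers the homological Bousfield localizations of spectra. By [Ra, Theorem C] it also covers all locally rigid stable categories, such as sheaves of spectra on a locally compact Hausdorff space.

**Theorem B.** *For every field $k$, all seven types occur with $\mathcal D=D(k)$ and with $\mathcal C$ stable and generated by dualizable objects. Type $(3,1)$ occurs with $\mathcal C$ both compactly generated and generated by invertible objects.*

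Thus two left adjoints force an infinite tower in the setting of [BDS], while in general the sharp number is four.

The last theorem needs no enhancement. It contains the trichotomy of [BDS] as a special case, since there $r\geq2$ by Brown representability. Say that *dualizable objects detect isomorphisms* if a map $\varphi$ is invertible whenever $\operatorname{Hom}(c,\varphi)$ is bijective for all dualizable $c$.

**Theorem C.** *Let $F:\mathcal D\to\mathcal C$ be a strong symmetric monoidal functor between ordinary closed symmetric monoidal categories in which dualizable objects detect isomorphisms. Suppose $r\ge2$. Then $F$ has type $(0,2)$, $(1,3)$ or $(\infty,\infty)$. The last two cases occur exactly when $R$ preserves dualizable objects. In those cases (1) holds, and the string is infinite if and only if $\omega_F$ is dualizable, if and only if it is invertible.*

Theorem A is deduced from a relative version, Theorem 3.1, in which $\mathcal D$ is arbitrary. For $r\ge2$ our arguments adapt the duality principle of [BDS]. The main new work is the case $r=1$, in which $R$ does not preserve colimits and $\omega_F$ does not exist. We classify that case only for presentable categories.

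## 2. Linear adjoints and rigid algebras

For a tensor category $\mathcal D$, let $\mathrm{Mod}_{\mathcal D}$ be the symmetric monoidal $(\infty,2)$-category of presentable $\mathcal D$-modules and colimit-preserving $\mathcal D$-linear functors.

Let $G$ be a morphism of $\mathrm{Mod}_{\mathcal D}$, and let $G'$ be an ordinary left or right adjoint of $G$. There are canonical projection maps between $d\otimes G'(x)$ and $G'(d\otimes x)$. The adjunction lifts to $\mathrm{Mod}_{\mathcal D}$ exactly when these maps are invertible and $G'$ preserves colimits. We then call the adjunction *linear*.

A commutative $\mathcal D$-algebra $\mathcal B$ is **rigid** if

* the unit $u:\mathcal D\to\mathcal B$ has a right adjoint $u_*$ in $\mathrm{Mod}_{\mathcal D}$, and
* the multiplication $m:\mathcal B\otimes_{\mathcal D}\mathcal B\to\mathcal B$ has a right adjoint $m_*$ in $\mathrm{Mod}_{\mathcal B\otimes_{\mathcal D}\mathcal B}$.

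The notion is due to Gaitsgory–Rozenblyum. The material in this section is standard; see [GR, Ch. 1, §9], [HSSS, §2.2] and [Ra, §4].

**Lemma 2.1.** *Suppose $\mathcal D$ is generated under colimits by dualizable objects, or is stable and has a rigid cover over spectra. Then every colimit-preserving left or right adjoint $G'$ of a morphism $G$ of $\mathrm{Mod}_{\mathcal D}$ is a linear adjoint.*

*Proof.* Both sides of the projection map preserve colimits in $d$, so it suffices to treat generators.

If $d$ is dualizable, then $d^\vee\otimes-$ is both left and right adjoint to $d\otimes-$. The projection map is then obtained by passing to adjoints in the isomorphism $G(d^\vee\otimes-)\cong d^\vee\otimes G(-)$, so it is invertible.

For $d$ in the image of a rigid cover, use [GR, Ch. 1, Lemma 9.3.6]: a colimit-preserving lax or oplax linear functor between modules over a rigid stable category is linear. ∎

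We use three further facts.

**(R1) Self-duality.** A rigid algebra $\mathcal B$ is self-dual in $\mathrm{Mod}_{\mathcal D}$, with evaluation $u_*m$ and coevaluation $m_*u$. Thus $b\mapsto u_*(b\otimes-)$ is an equivalence $\mathcal B\simeq\operatorname{Fun}^L_{\mathcal D}(\mathcal B,\mathcal D)$. Under this equivalence, transposition $\operatorname{Fun}^L_{\mathcal D}(-,\mathcal D)$ interchanges the functors
$$b\otimes u(-):\mathcal D\to\mathcal B\qquad\text{and}\qquad u_*(b\otimes-):\mathcal B\to\mathcal D.$$
It turns a linear adjunction $X\dashv Y$ into a linear adjunction $Y^{t}\dashv X^{t}$.

**(R2) Permanence.** Rigidity is preserved by base change. Also, if $\mathcal B$ is rigid over $\mathcal D$ and $A\in\operatorname{CAlg}(\mathcal B)$, then $\mathcal B'=\operatorname{Mod}_A(\mathcal B)$ is rigid over $\mathcal D$.

Indeed, extension of scalars has a linear right adjoint. The unit of $\mathcal B'$ is $u$ followed by an extension of scalars. Its multiplication factors as
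$$\mathcal B'\otimes_{\mathcal D}\mathcal B'\to\mathcal B'\otimes_{\mathcal B}\mathcal B'\to\mathcal B',$$
which is a base change of $m$ followed by extension of scalars along $A\otimes A\to A$.

**(R3) Presheaves.** Let $\mathcal A$ be a small symmetric monoidal ∞-category whose objects are all dualizable. Then the presheaf category $\mathcal P(\mathcal A)$, with Day convolution, is rigid over spaces. Indeed, $u_*$ and $m_*$ are restriction functors, so they preserve colimits, and Lemma 2.1 applies.

## 3. The classification

Let $F:\mathcal D\to\mathcal C$ be any tensor functor. Its **linear type** is $(l,r)$ if it has exactly $l$ iterated left adjoints and exactly $r-1$ iterated right adjoints in $\mathrm{Mod}_{\mathcal D}$. The shift accounts for the ordinary right adjoint that every morphism of $\mathrm{Mod}_{\mathcal D}$ possesses.

**Theorem 3.1.** *Let $\mathcal D$ be arbitrary, and suppose that $\mathcal C$ has a rigid cover $s:\mathcal B\to\mathcal C$ over $\mathcal D$. Then conclusions 1 and 2 of Theorem A hold for the linear type of $F$. If $s$ is essentially surjective, the linear type is neither $(2,1)$ nor $(3,1)$.*

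In §§3.1–3.4, $(l,r)$ denotes the linear type. We have $F=su$.

### 3.1. Preparations

Let $s_*$ be the ordinary right adjoint of $s$, and put $A=s_*\mathbf 1\in\operatorname{CAlg}(\mathcal B)$. Then $s$ factors through the tensor functor
$$\operatorname{Mod}_A(\mathcal B)\to\mathcal C,\qquad P\mapsto\mathbf 1\otimes_{sA}sP,$$
whose right adjoint sends $\mathbf 1$ to the unit module $A$. By (R2) this is again a rigid cover, and it is essentially surjective if $s$ is. We may therefore assume
$$s_*\mathbf 1\cong\mathbf 1.\tag{2}$$

Call $x\in\mathcal C$ *atomic* if $x\otimes F:\mathcal D\to\mathcal C$ has a linear right adjoint $G_x$. Put
$$t_x=x\otimes s(-):\mathcal B\to\mathcal C.$$

**Lemma 3.2.** *Let $x$ be atomic.*

1. *The functor $t_x$ has a right adjoint $q_x$ in $\mathrm{Mod}_{\mathcal B}$, and $u_*q_x\cong G_x$.*
2. *The class $W_x$ of maps inverted by $q_x$ is closed under tensoring with any object of $\mathcal C$.*
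3. *If there is an isomorphism $q_x(x)\cong\mathbf 1$, then $t_x$ is fully faithful. Its essential image then contains $x\otimes y$ for all $y\in\mathcal C$, and every counit $t_xq_xy\to y$ lies in $W_x$.*

*Proof.* (1) Factor $t_x$ as
$$\mathcal B\xrightarrow{\ \mathcal B\otimes_{\mathcal D}(x\otimes F)\ }\mathcal B\otimes_{\mathcal D}\mathcal C\xrightarrow{\ \mathrm{act}\ }\mathcal C.$$
The first functor has the $\mathcal B$-linear right adjoint $\mathcal B\otimes_{\mathcal D}G_x$. The second is $m\otimes_{\mathcal B}\mathcal C$, so it has the $\mathcal B$-linear right adjoint $m_*\otimes_{\mathcal B}\mathcal C$. Taking right adjoints in $t_xu=x\otimes F$ gives $u_*q_x\cong G_x$.

(2) Fix $\varphi\in W_x$. The objects $y$ with $y\otimes\varphi\in W_x$ are closed under colimits. They include the image of $s$, by linearity of $q_x$. Hence they exhaust $\mathcal C$.

(3) Put $a=q_x(x)$. By linearity, the unit of the adjunction is $\eta\otimes-$ for a map $\eta:\mathbf 1\to a$. A triangle identity shows that its component $\eta\otimes a$ at $q_x(x)$ has a left inverse. Since $a\cong\mathbf 1$, we may regard $\eta$ as a left invertible element of the commutative monoid $\pi_0\operatorname{End}(\mathbf 1)$. So $\eta$ is invertible and $t_x$ is fully faithful.

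The essential image of $t_x$ is therefore closed under colimits. It contains every $x\otimes sb$, hence every $x\otimes y$. The assertion about counits follows from a triangle identity. ∎

Call $a,b\in\mathcal B$ **partners** if there is a $\mathcal D$-linear adjunction
$$u_*(a\otimes-)\ \dashv\ b\otimes u(-).$$

**Lemma 3.3.**

1. *Being partners is a symmetric relation, and an object has at most one partner up to isomorphism.*
2. *Let $x$ and $x'$ be atomic, and suppose there is a linear adjunction $G_x\dashv y\otimes F$. Then $q_x(x')$ and $q_{x'}(y)$ are partners.*

*Proof.* (1) Symmetry follows by transposing the adjunction, using (R1). A partner of $a$ is the value at $\mathbf 1$ of the right adjoint of $u_*(a\otimes-)$, so it is unique.

(2) Composing adjunctions gives $G_xt_{x'}\dashv q_{x'}(y\otimes F-)$. By Lemma 3.2(1), these two functors are $u_*(q_x(x')\otimes-)$ and $q_{x'}(y)\otimes u(-)$. ∎

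### 3.2. Two left adjoints

Suppose $l\ge2$. By linearity $\Lambda=\lambda\otimes F$, so $\lambda$ is atomic with $G_\lambda=L$. Write
$$t=t_\lambda,\qquad q=q_\lambda,\qquad W=W_\lambda,\qquad \omega=q(\mathbf 1)\in\mathcal B.$$
Let
$$\varepsilon:\ e=t(\omega)=\lambda\otimes s\omega\longrightarrow\mathbf 1$$
be the counit. The object $\omega$ is a substitute for the dualizing object, which may not exist.

**Proposition 3.4.** *One has $q(\lambda)\cong\mathbf 1$, so $t$ is fully faithful and $\varepsilon\in W$. The object $\omega$ is invertible and is the partner of $\mathbf 1$.*

*Proof.* Lemma 3.3(2), with $x=x'=\lambda$ and $y=\mathbf 1$, shows that $q(\lambda)$ and $\omega$ are partners. By symmetry, $q(\lambda)$ is the value at $\mathbf 1$ of the right adjoint of
$$u_*(\omega\otimes-)\cong u_*qs\cong Ls.$$
That right adjoint is $s_*F$. Hence $q(\lambda)\cong s_*\mathbf 1\cong\mathbf 1$ by (2).

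By Lemma 3.2, $t$ is fully faithful, and both $\varepsilon$ and $\lambda\otimes\varepsilon$ lie in $W$. Therefore
$$q(\lambda\otimes\lambda)\otimes\omega\cong q(\lambda\otimes\lambda\otimes s\omega)\cong q(\lambda)\cong\mathbf 1.\qquad∎$$

**Corollary 3.5.** *Suppose $l\geq2$. If $s$ is essentially surjective, then $\lambda$ is invertible. If $\lambda$ is invertible, then $F$ has linear type $(\infty,\infty)$ and $\omega_F\cong\lambda^{-1}$.*

*Proof.* If $\lambda\cong sb$, then $\mathbf 1\cong q(sb)\cong\omega\otimes b$. So $b$ is invertible, and hence so is $\lambda$.

If $\lambda$ is invertible, twisting $\Lambda\dashv L\dashv F$ gives linear adjunctions
$$\lambda^{n+1}\otimes F\ \dashv\ L(\lambda^{-n}\otimes-)\ \dashv\ \lambda^n\otimes F\qquad(n\in\mathbb Z).$$
The case $n=-1$ identifies $\omega_F$. ∎

### 3.3. Four left adjoints

**Proposition 3.6.** *If $l\ge4$, then $\varepsilon$ is an isomorphism. In particular, $\lambda$ is invertible.*

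*Proof.* Write $N=\mu\otimes F$. Then $\mu$ is atomic, and $G_\mu=M\dashv\lambda\otimes F$. Put $t'=t_\mu$, $q'=q_\mu$ and $W'=W_\mu$.

We use the following form of Yoneda's lemma. A map $y\to z$ is invertible if it is inverted by both $\operatorname{Map}(y,-)$ and $\operatorname{Map}(z,-)$, or by both $\operatorname{Map}(-,y)$ and $\operatorname{Map}(-,z)$.

*Step 1: $q'(\lambda)\cong\omega$, and $t'$ is fully faithful.* Apply Lemma 3.3(2) with $x=\mu$ and $y=\lambda$. Taking $x'=\lambda$ shows that $q'(\lambda)$ is a partner of $q(\lambda)\cong\mathbf 1$. Thus $q'(\lambda)\cong\omega$. Taking $x'=\mu$ shows that $q'(\mu)$ is a partner of $q'(\lambda)\cong\omega$. Thus $q'(\mu)\cong\mathbf 1$, and Lemma 3.2(3) applies.

*Step 2: $W'\subseteq W$.* Let $\varphi:y\to z$ lie in $W'$. Then $e\otimes\varphi\in W'$. Its source and target lie in the image of the fully faithful functor $t$, by Lemma 3.2(3). So it is isomorphic to $t(\psi)$ for a map $\psi$ of $\mathcal B$.

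By Step 1, $q't\cong\omega\otimes-$, which is an equivalence. Hence $\psi$ is invertible, and so is $e\otimes\varphi$. The maps $\varepsilon\otimes y$ and $\varepsilon\otimes z$ lie in $W$. Two-out-of-three now gives $\varphi\in W$.

*Step 3: $W'=W$.* The counit $\theta:t'q'\lambda\to\lambda$ lies in $W'$ by Step 1, hence in $W$ by Step 2. It is therefore inverted by both
$$\operatorname{Map}(t'q'\lambda,-)\simeq\operatorname{Map}(q'\lambda,q'-)\qquad\text{and}\qquad\operatorname{Map}(\lambda,-)\simeq\operatorname{Map}(\mathbf 1,q-).$$
So $\theta$ is invertible, which gives $\lambda\cong\mu\otimes s\omega$. Thus $t\cong t'(\omega\otimes-)$ and $q\cong\omega^{-1}\otimes q'$. In particular $W=W'$.

*Step 4: $\varepsilon$ is invertible.* The adjunctions $L\dashv F$ and $M\dashv\lambda\otimes F$ give, naturally in $y$,
$$\operatorname{Map}(y,\mathbf 1)\simeq\operatorname{Map}(u_*qy,\mathbf 1),$$
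$$\operatorname{Map}(y,e)\simeq\operatorname{Map}(s\omega^{-1}\otimes y,\lambda)\simeq\operatorname{Map}\big(u_*(\omega^{-1}\otimes q'y),\mathbf 1\big).$$
Both functors invert $W=W'$. Hence both invert $\varepsilon:e\to\mathbf 1$, and $\varepsilon$ is an isomorphism. ∎

### 3.4. Proof of Theorem 3.1

Suppose $r\ge2$. Then $\mathbf 1$ is atomic, with $t_{\mathbf 1}=s$ and $q_{\mathbf 1}=s_*$. By (2) and Lemma 3.2(3), $s$ is an equivalence. So $\mathcal C$ is rigid over $\mathcal D$. Conversely, rigidity implies $r\ge2$ by definition.

In this case (R1) identifies $R$ with the transpose of $F$. Transposition therefore matches the iterated linear left adjoints of $F$ with the iterated linear right adjoints of $R$. Thus $l=r-2$.

If $r\ge3$, then $F^{(1)}$ is linear, so it is $\omega_F\otimes F$. Its transpose $R(\omega_F\otimes-)$ is $L$. This proves (1). If $l\ge2$, Corollary 3.5 makes the string infinite. Hence $r\ge2$ leaves only the types $(0,2)$, $(1,3)$ and $(\infty,\infty)$, with $\omega_F\cong\lambda^{-1}$ in the last.

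Now suppose $r=1$. Proposition 3.6 and Corollary 3.5 give $l\le3$. If $s$ is essentially surjective, Corollary 3.5 gives $l\le1$. ∎

### 3.5. Proof of Theorem A

Every member of an adjoint string that has a right adjoint preserves colimits. By Lemma 2.1, induction and the adjoint functor theorem, the ordinary type of $F$ equals its linear type.

In case (a), the subcategory $\mathcal A\subset\mathcal C$ of dualizable objects is essentially small, since its objects are $\kappa$-compact whenever $\mathbf 1$ is. By (R2) and (R3), the functor $\mathcal D\otimes\mathcal P(\mathcal A)\to\mathcal C$ is a rigid cover over $\mathcal D$.

In case (b), a rigid cover $\mathcal B_0\to\mathcal C$ over spectra yields a rigid cover $\mathcal D\otimes_{\mathrm{Sp}}\mathcal B_0\to\mathcal C$ over $\mathcal D$. It is essentially surjective if the given cover is.

In both cases Theorem 3.1 applies. ∎

## 4. All seven types occur

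We prove Theorem B. Fix a field $k$.

### 4.1. Five elementary types

The identity of $D(k)$ has type $(\infty,\infty)$.

The next two examples belong to the setting of [BDS], so $r\geq2$. Extension of scalars to $k[y]$ does not preserve products, so it has type $(0,2)$. Extension of scalars to $A=k[a,b]/(a,b)^2$ preserves products, but $\omega_F=\operatorname{Hom}_k(A,k)$ is not invertible. It has type $(1,3)$.

The diagonal $D(k)\to\prod_{\mathbb N}D(k)$ has left adjoint $\bigoplus_{\mathbb N}$, which does not preserve products. Its right adjoint $\prod_{\mathbb N}$ does not preserve sums. So it has type $(1,1)$. The analogous functor $D(k)\to\prod_{\mathbb N}D(k[y])$ does not preserve products, and its right adjoint does not preserve sums. It has type $(0,1)$.

### 4.2. A gluing construction

Let $\mathcal U=\operatorname{QCoh}([\mathbb P^1/\mathbb G_m])$ be the derived category of equivariant quasi-coherent sheaves for the standard action. Let $u:D(k)\to\mathcal U$ be pullback.

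The category $\mathcal U$ is compactly generated by the equivariant line bundles. The functor $u_*$ is the weight-zero part of $R\Gamma(\mathbb P^1,-)$. Equivariant Serre duality gives $u_*\dashv\omega\otimes u$, where $\omega=\Omega^1_{\mathbb P^1}[1]$. Since $\omega$ is invertible, we obtain
$$\omega^{-1}\otimes u\ \dashv\ u_*(\omega\otimes-)\ \dashv\ u.\tag{3}$$

Restrict to the chart $[\mathbb A^1/\mathbb G_m]$ and apply the symmetric monoidal Rees equivalence [Mo]. This gives a tensor functor from $\mathcal U$ to filtered complexes, written
$$x\longmapsto(\cdots\to x^{n+1}\to x^n\to\cdots).$$
Put
$$|x|=\operatorname*{colim}_{n\to-\infty}x^n,\qquad\Phi(x)=\operatorname{cofib}\Big(\lim_{n\to+\infty}x^n\to|x|\Big).$$
The functor $|-|$ is a tensor functor, and $\Phi(x)$ is the underlying complex of the completed filtration.

Completion is localization at the maps that are isomorphisms on associated graded objects. It is compatible with the tensor product [GP]. Hence $\Phi$ is exact, accessible and lax symmetric monoidal, and $|-|\to\Phi$ is a symmetric monoidal transformation.

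We need two computations.

* **(P1)** If $x=\ell\otimes uV$, with $\ell$ a line bundle and $V\in D(k)$, then $x^n=0$ for $n\gg0$. So $|x|\to\Phi(x)$ is invertible, and both sides are isomorphic to $V$, naturally in $V$.
* **(P2)** Let $K$ be the direct image of the structure sheaf of the open orbit. Its Rees module is $k[t^{\pm1}]$, so its filtration is constant with value $k$. Thus $|K|=k$ and $\Phi(K)=0$.

Let $A$ be a nonzero commutative $k$-algebra, and put $\Phi_A=A\otimes_k\Phi$. Define $\mathcal C_A$ to be the ∞-category of triples
$$(x,z,\alpha),\qquad x\in\mathcal U,\quad z\in D(A),\quad\alpha:z\to\Phi_A(x).$$
This is the lax equalizer of a tensor functor and an accessible exact lax symmetric monoidal functor, both from $\mathcal U\times D(A)$ to $D(A)$. By [NS, Proposition II.1.5 and Construction IV.2.1], it is a stable tensor category. Colimits and tensor products are computed componentwise, and
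$$\operatorname{Map}\big((x,z,\alpha),(x',z',\alpha')\big)=\operatorname{Map}(x,x')\times_{\operatorname{Map}(z,\Phi_Ax')}\operatorname{Map}(z,z').$$
This formula gives adjunctions $j_!\dashv j^*\dashv j_*$ and $i^*\dashv i_*\dashv i^!$, where
$$j_!x=(x,0,0),\qquad j^*(x,z,\alpha)=x,\qquad j_*x=(x,\Phi_Ax,\mathrm{id}),$$
$$i^*(x,z,\alpha)=z,\qquad i_*z=(0,z,0),\qquad i^!(x,z,\alpha)=\operatorname{fib}\alpha.$$
The functor $i_*$ is fully faithful. For each $y\in\mathcal C_A$ there is a natural fibre sequence
$$j_!j^*y\to y\to i_*i^*y.\tag{4}$$

The transformation $|-|\to\Phi$ defines a tensor functor
$$s:\mathcal U\to\mathcal C_A,\qquad s(x)=\big(x,\ A\otimes|x|,\ A\otimes|x|\to\Phi_Ax\big).$$

**Lemma 4.1.** *The invertible objects $s(\ell)[n]$ generate $\mathcal C_A$ under colimits.*

*Proof.* They generate a localizing subcategory $\mathcal T$ containing $s(\mathcal U)$. By (P2),
$$s(K)=(K,A,0)\cong j_!K\oplus i_*A.$$
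So $\mathcal T$ contains $i_*A$, and hence all of $i_*D(A)$. Applying (4) to $y=s(x)$ shows that $j_!x\in\mathcal T$ for every $x$. Applying (4) to an arbitrary $y$ gives $\mathcal T=\mathcal C_A$. ∎

**Proposition 4.2.** *The tensor functor $F=su:D(k)\to\mathcal C_A$ has type $(3,1)$ if $\dim_kA<\infty$, and type $(2,1)$ otherwise.*

*Proof.* By (P1), $F\cong j_*u$. Together with (3), this provides two left adjoints:
$$\Lambda=j_!(\omega^{-1}\otimes u-)\ \dashv\ L=u_*(\omega\otimes j^*-)\ \dashv\ F.$$
The object $\lambda=j_!\omega^{-1}$ is not invertible, because the tensor functor $i^*$ sends it to zero. By Lemma 4.1 and Theorem A, the type is $(2,1)$ or $(3,1)$.

By the adjoint functor theorem, the type is $(3,1)$ exactly when $\Lambda$ preserves products. From (4) and (P1) we get a fibre sequence, natural in $V$:
$$\Lambda(V)\to j_*(\omega^{-1}\otimes uV)\to i_*(A\otimes_kV[-1]).$$
The middle functor is a composite of right adjoints, so it preserves products. The functor $i_*$ preserves products and is fully faithful. Hence $\Lambda$ preserves products if and only if $A\otimes_k-$ does. This happens if and only if $\dim_kA<\infty$. ∎

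Taking $A=k$ and $A=k[y]$ realizes the two remaining types. The next proposition completes the proof of Theorem B.

**Proposition 4.3.** *The category $\mathcal C_k$ is compactly generated.*

*Proof.* Write quotients for cofibres, and define
$$H(x,z,\alpha)=\operatorname{fib}\big(z\xrightarrow{\alpha}\Phi(x)\to|x|/x^0\big).$$
This functor preserves colimits, since $z$ and $|x|/x^0$ do. It sits in a natural fibre sequence
$$i^!(x,z,\alpha)\to H(x,z,\alpha)\to\lim_{n\geq0}x^0/x^n.$$

Each $x^n/x^{n+1}$ is a weight space of the derived fibre of $x$ at the origin. It therefore has the form $u_*(p_n\otimes x)$, where $p_n$ is a twisted skyscraper sheaf. Since $p_n$ is a perfect complex, this functor of $x$ preserves limits. By induction so does each $x^0/x^n$. Thus both outer terms of the sequence preserve limits, and so does $H$.

Consequently $H$ is corepresented by a compact object $h$. The objects $j_!\ell$ are compact because $j^*$ preserves colimits. An object right orthogonal to all their shifts has $x=0$, and then $H(0,z,0)=z$. So $h$ and the $j_!\ell$ form a set of compact generators. ∎

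## 5. The trichotomy without enhancements

We prove Theorem C. All categories in this section are ordinary categories, and $[-,-]$ denotes the internal hom. "Linear" means compatible with the $\mathcal D$-actions. Put $\omega=\omega_F$.

**Step 1: a substitute for generation.** *A natural transformation between left adjoint functors on $\mathcal C$ or $\mathcal D$ is invertible if it is invertible on dualizable objects.*

Indeed, the conjugate transformation between the right adjoints becomes bijective after applying $\operatorname{Hom}(c,-)$ for each dualizable $c$.

Now let $G'$ be a left or right adjoint of a linear functor between $\mathcal C$ and $\mathcal D$, and suppose $G'$ has a right adjoint. Both sides of its projection map are left adjoint functors of $d$. That map is invertible for dualizable $d$, as in Lemma 2.1, and hence for all $d$. So the adjunction is linear. In particular we have the projection isomorphism
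$$\pi:Ry\otimes d\xrightarrow{\ \sim\ }R(y\otimes Fd).$$

**Step 2: if $l\ge1$ or $r\ge3$, then $R$ preserves dualizable objects.** Let $c\in\mathcal C$ be dualizable. Consider the linear endofunctor $R(c\otimes F-)\cong Rc\otimes-$ of $\mathcal D$.

If $l\ge1$, it has the linear left adjoint $L(c^\vee\otimes F-)$. If $r\ge3$, it has the linear right adjoint $R(c^\vee\otimes F^{(1)}-)$. The monoidal category of linear endofunctors of $\mathcal D$ is equivalent to $\mathcal D$. So in either case $Rc$ is dualizable.

**Step 3: if $R$ preserves dualizable objects, then $l\ge1$, $r\ge3$, (1) holds, and $[\omega,\omega]\cong\mathbf 1$.** Let $\tau:R\omega\to\mathbf 1$ be the counit. Define
$$\gamma_d:\omega\otimes Fd\to F^{(1)}d$$
as the adjoint of $(\tau\otimes d)\pi^{-1}$. Let $\gamma_d^\sharp:Fd\to[\omega,F^{(1)}d]$ be the corresponding map into the internal hom.

Any map $\beta:x\otimes y\to\omega$ induces a pairing
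$$p_\beta:Rx\otimes Ry\to R(x\otimes y)\xrightarrow{R\beta}R\omega\xrightarrow{\tau}\mathbf 1$$
and a function
$$\operatorname{Hom}(\mathbf 1,y\otimes Fd)\to\operatorname{Hom}(x,F^{(1)}d),\qquad\varphi\mapsto\gamma_d\,(\beta\otimes Fd)\,(x\otimes\varphi).\tag{5}$$
Under $\pi$ and the two adjunctions, (5) becomes
$$\operatorname{Hom}(\mathbf 1,Ry\otimes d)\to\operatorname{Hom}(Rx,d),\qquad\psi\mapsto(p_\beta\otimes d)(Rx\otimes\psi).$$
To check this, let $\kappa$ be the lax monoidal structure map of $R$, and let $\varphi$ correspond to $\psi$. Naturality and associativity of $\kappa$ give
$$R(x\otimes\varphi)=\kappa\,(Rx\otimes\pi\psi)=\pi\,(\kappa\otimes d)(Rx\otimes\psi).$$
The claim then follows from naturality of $\pi$ with respect to $\beta$. In particular, (5) is bijective whenever $p_\beta$ is the evaluation map of a duality.

Take $x=c$ dualizable, $y=c^\vee\otimes\omega$, and $\beta$ the evaluation. The bijections
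$$\operatorname{Hom}(d,Ry)\cong\operatorname{Hom}(c\otimes Fd,\omega)\cong\operatorname{Hom}(Rc\otimes d,\mathbf 1)$$
identify $Ry$ with $[Rc,\mathbf 1]$, and $p_\beta$ with evaluation. Since $Rc$ is dualizable, $p_\beta$ is a duality.

For this choice, (5) is $\operatorname{Hom}(c,\gamma_d)$. With $x$ and $y$ interchanged, the pairing is still a duality, and (5) is $\operatorname{Hom}(c^\vee,\gamma_d^\sharp)$. Both maps are thus bijective for every dualizable $c$. Hence
$$F^{(1)}\cong\omega\otimes F,\qquad F\cong[\omega,F^{(1)}-].$$
The first functor has right adjoint $R[\omega,-]$, and the second has left adjoint $R(\omega\otimes-)$. Evaluating the second isomorphism at $\mathbf 1$ gives $\mathbf 1\cong[\omega,\omega]$.

**Step 4: if $R[z,-]$ has a right adjoint, then $z$ is dualizable.** The canonical map $\nu_y:[z,\mathbf 1]\otimes y\to[z,y]$ is invertible for dualizable $y$. Fix a dualizable $c$. Then
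$$R(c\otimes\nu_y):R(c\otimes[z,\mathbf 1]\otimes y)\to R(c\otimes[z,y])\cong R[z,c\otimes y]$$
is a transformation between left adjoint functors of $y$. By Step 1 it is invertible for all $y$.

Since $\operatorname{Hom}(\mathbf 1,R(c\otimes-))\cong\operatorname{Hom}(c^\vee,-)$, it follows that every $\nu_y$ is invertible. So $z$ is dualizable.

**Step 5: conclusion.** By Steps 2 and 3, the conditions "$l\ge1$", "$r\ge3$" and "$R$ preserves dualizable objects" are equivalent. If they fail, the type is $(0,2)$. Assume they hold.

If $\omega$ is dualizable, then $\omega^\vee\otimes\omega\cong[\omega,\omega]\cong\mathbf 1$, so $\omega$ is invertible. We then have the infinite tower
$$\omega^n\otimes F\ \dashv\ R(\omega^{-n}\otimes-)\ \dashv\ \omega^{n+1}\otimes F\qquad(n\in\mathbb Z).$$

If $r\ge4$, then $R[\omega,-]$ has a right adjoint, so $\omega$ is dualizable by Step 4.

If $l\ge2$, then $\Lambda\cong\lambda\otimes F$ by Step 1. So $R[\lambda,-]\cong L$ has a right adjoint, and $\lambda$ is dualizable by Step 4. Taking right adjoints in $L\cong R(\lambda^\vee\otimes-)$ gives $F\cong\lambda\otimes F^{(1)}$. Hence $\lambda\otimes\omega\cong\mathbf 1$, and again the string is infinite.

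The only remaining type is $(1,3)$. ∎
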